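\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ratmap}{\dashrightarrow}

\begin{document}
\title[Cohomologically hyperbolic endomorphisms]
{Cohomologically hyperbolic endomorphisms via the Khovanskii--Teissier inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of D.-Q. Zhang's theorems on cohomologically hyperbolic
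endomorphisms: the underlying compact K\"ahler manifold has Kodaira dimension at
most zero, and a projective threefold with such an \'etale endomorphism is of one
of five types. The first theorem is deduced directly from the
Khovanskii--Teissier inequality, even for meromorphic maps. The second then
needs standard facts about threefolds, but no structure theory of endomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\C$.

Let $f$ be a dominant meromorphic self-map of a compact K\"ahler manifold
$(X,\omega)$ of dimension $n$. Its \emph{dynamical degrees} are
$$d_k(f)=\lim_{t\to\infty}\Bigl(\int_X (f^t)^*\omega^k\wedge\omega^{n-k}\Bigr)^{1/t}\ \ge 1,
\qquad 0\le k\le n.$$
These limits exist and depend neither on $\omega$ nor on the bimeromorphic model
\cite{DS}. One calls $f$ \emph{cohomologically hyperbolic} if one of the $d_k(f)$
is strictly larger than all the others.

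Guedj \cite{Gu} conjectured that such a map exists only when $\kappa(X)\le0$.
Zhang \cite{Zh} proved this for holomorphic maps and classified the \'etale examples
on projective threefolds. His proofs rest on the structure theorems and entropy
estimates of \cite{NZ} and on the study of automorphisms in \cite{Zh2}.
The meromorphic case was settled by Dinh--Nguy\^en \cite{DN} and
Dinh--Nguy\^en--Truong \cite{DNT} through a product formula for dynamical degrees,
which they proved by regularizing positive closed currents relative to a fibration.
For projective varieties, algebraic proofs of that formula are due to Truong
\cite{Tr}, Dang \cite{Da} and Abboud--Xie \cite{AX}.

We reprove Zhang's theorems without appealing to any of these results.
The first is the classification, whose precise form is Theorem \ref{ThB}.

\begin{theorem}[\cite{Zh}]\label{ThB1}
Suppose that $f$ is a cohomologically hyperbolic \'etale endomorphism of a smooth
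projective threefold $V$. Then $(V,f)$ is of one of five types.
\begin{itemize}
\item[(1)] There is an $f$-equivariant birational map from $V$ to a $Q$-torus.
\item[(2)] $f$ is an automorphism, and $V$ has a weak Calabi--Yau birational model.
\item[(3)] $f$ is an automorphism, and $V$ is rationally connected.
\item[(4)] $\Alb(V)$ is an elliptic curve, over which $V$ is a smooth family of
rational surfaces of Picard number at least $11$.
\item[(5)] There is an $f$-equivariant birational map from $V$ to a free finite
quotient of the product of an elliptic curve and a $K3$ surface.
\end{itemize}
For types $(4)$ and $(5)$ one has $d_2(f)>d_1(f)\ge\deg f\ge2$.
\end{theorem}

The second is Guedj's conjecture. Our argument covers the meromorphic case at no
extra cost.

\begin{theorem}[\cite{Zh}, \cite{DN}, \cite{DNT}]\label{ThA}
If a compact K\"ahler manifold $X$ has a cohomologically hyperbolic dominant
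meromorphic self-map $f$, then $\kappa(X)\le0$.
\end{theorem}

The third concerns the topology of $V$.

\begin{theorem}[\cite{Zh}]\label{top}
For $V$ as in Theorem $\ref{ThB1}$, some subgroup of finite index in $\pi_1(V)$ is
free abelian of rank $0$, $2$ or $6$.
\end{theorem}

There are two simplifications. First, $d_k(f)$ is bounded by the normalized
$k$-th degree of $f$ with respect to \emph{any} K\"ahler class, up to a constant
depending only on $n$ and $k$ (Lemma \ref{uniform}). If $f$ preserves a fibration
$\pi$, we use the class $\omega+s\pi^*\eta$, with $\eta$ a K\"ahler form on the base,
and let $s\to\infty$. This gives the difficult half of the product formula in a few
lines. Secondly, types (4) and (5) both come from one lemma on fibrations over a
curve (Lemma \ref{curve}). Together with the countability of the automorphism group
of a $K3$ surface, it replaces the equivariant resolutions, nearly \'etale maps and
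flops of \cite{NZ} and \cite{Zh}. The longest case in \cite{Zh}, a rationally connected
fibration over a surface, takes one paragraph.

Several ingredients are borrowed. Inequality \eqref{rKT} is the reverse
Khovanskii--Teissier inequality of Xiao, Popovici and Lehmann--Xiao (see \cite{LX}),
and its derivation from the Hodge index inequality is due to Hu--Xiao \cite{HX}.
The use of such inequalities to compare degrees of iterates comes from \cite{BFJ},
\cite{Da} and \cite{JL}. Lemma \ref{product} is closest in spirit to \cite[\S4]{AX},
an elementary treatment of the projective case by Siu's inequality, and we claim no
priority in that case. Polarizations twisted by a multiple of a class from the base
also occur in arithmetic dynamics, for instance in \cite{Zho}. The passage from the
product formula to Theorem \ref{ThA} follows \cite{DN}. The division of the threefold
problem into cases, and the use of the discriminant in Lemma \ref{curve}, follow \cite{Zh}.

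\begin{convention}
Our terminology is that of \cite{KM} and \cite{Zh}.
\begin{itemize}
\item[(1)] Minimal models are projective, $\Q$-factorial and terminal, with nef canonical
class. We write $q^{\max}(X)$ for the largest irregularity of a connected finite \'etale
cover of $X$. A minimal model is \emph{weak Calabi--Yau} if $K_X\sim_\Q0$ and
$q^{\max}(X)=0$. A (projective) \emph{$Q$-torus} is a free finite quotient of an
abelian variety.
\item[(2)] Endomorphisms are holomorphic and surjective. A map is
\emph{$f$-equivariant} if it intertwines endomorphisms of its source and target
that are induced by $f$.
\item[(3)] Intersection numbers of classes pulled back by meromorphic maps are
computed on a compact K\"ahler modification where these maps are holomorphic.
They equal the integrals of the pulled back forms over a dense Zariski open set.
A subscript $t$ on a form or class denotes its pullback by $f^t$.
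\item[(4)] By the Gromov--Yomdin theorem, a surface automorphism $h$ has positive
entropy exactly when $d_1(h)>1$.
\end{itemize}
\end{convention}

\section{Proofs of Theorems \ref{ThB1}--\ref{top}}

We prove Theorem \ref{ThA} first. We then prove the following statement, which is
\cite[Theorem 2.1]{Zh} and contains Theorem \ref{ThB1}.

\begin{theorem}\label{ThB}
Suppose that $f$ is a cohomologically hyperbolic \'etale endomorphism of a smooth
projective threefold $V$. Then one of the following holds.
\begin{itemize}
\item[(1)] $\kappa(V)=0$ and $q^{\max}(V)=3$. There are $f$-equivariant morphisms
$V\to X\leftarrow Y$, the first birational and the second finite \'etale Galois,
with $Y$ an abelian threefold.
\item[(2)] $\kappa(V)=0$ and $q^{\max}(V)=0$. The group $\pi_1(V)$ is finite,
$f\in\Aut(V)$, and $V$ has a weak Calabi--Yau minimal model.
\item[(3)] $\kappa(V)=-\infty$ and $q^{\max}(V)=0$. The threefold $V$ is rationally
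connected and simply connected, and $f\in\Aut(V)$.
\item[(4)] $\kappa(V)=-\infty$ and $q^{\max}(V)=q(V)=1$. The Albanese map is smooth
and surjective, and all its fibres are rational surfaces of Picard number at least $11$.
\item[(5)] $\kappa(V)=0$ and $q^{\max}(V)=1$. The minimal model $X$ of $V$ is unique,
and $f$ induces a finite \'etale endomorphism of it. This lifts to $g\times h$ on a
finite \'etale Galois cover $E\times S\to X$. Here $g$ is an isogeny of an elliptic
curve $E$ with $\deg g=\deg f$, and $h$ is an automorphism of positive entropy of a
$K3$ surface $S$.
\end{itemize}
In $(4)$ and $(5)$ one has $d_2(f)>d_1(f)\ge\deg f\ge2$.
\end{theorem}

\begin{remark}
The one inequality that we quote is that of Khovanskii--Teissier \cite{Gr}:
if $u,v$ are K\"ahler classes on a compact K\"ahler $n$-fold and $\Theta$ is a product
of $n-2$ K\"ahler classes, then
\begin{equation}\label{KT}
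(u^2\cdot\Theta)(v^2\cdot\Theta)\le(u\cdot v\cdot\Theta)^2.
\end{equation}
The facts about threefolds needed for Theorem \ref{ThB} are listed in \ref{facts}.
\end{remark}

\begin{setup}{\bf Proof of Theorem \ref{ThA}.}
\end{setup}
Assume that $\kappa(X)\ge1$, and choose a pluricanonical map
$\Phi=\Phi_{|pK_X|}\colon X\ratmap\P^N$ whose image $Y$ has dimension $m\ge1$.
The indeterminacy locus of $f$ has codimension at least two, so $f^*$ acts on
$H^0(X,pK_X)$. This action is injective, hence bijective. Therefore
$\Phi\circ f=g\circ\Phi$ for a linear automorphism $g$ of $\P^N$ preserving $Y$.
Since $g$ fixes the class of the Fubini--Study form $\eta$, we have
$$\int_Y(g^t)^*\eta^i\wedge\eta^{m-i}=\int_Y\eta^m\qquad\text{for all } t \text{ and } i.$$
Thus $d_0(g|Y)=\dots=d_m(g|Y)=1$. After a modification of $X$ the map $\Phi$ is
holomorphic, and this contradicts part (2) of the next lemma.

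\begin{lemma}\label{product}
Let $\pi\colon X\to Y$ be a surjective holomorphic map from a compact K\"ahler
$n$-fold $(X,\omega)$ onto an $m$-dimensional subvariety of a K\"ahler manifold with
K\"ahler form $\eta$. Let $f$ and $g$ be dominant meromorphic self-maps of $X$ and $Y$
with $\pi\circ f=g\circ\pi$. For $0\le i\le m$, $0\le j\le n-m$ and a general fibre $F$, put
$$b_i(t)=\int_Y(g^t)^*\eta^i\wedge\eta^{m-i},\qquad
r_j(t)=\int_F\omega_t^j\wedge\omega^{n-m-j}.$$
Assume that the limits $d_i(g):=\lim b_i(t)^{1/t}$ exist and are positive
(this is automatic for smooth $Y$), and set $\rho_j=\limsup r_j(t)^{1/t}$.
\begin{itemize}
\item[(1)] $d_k(f)=\max_{i+j=k}d_i(g)\rho_j$ for every $k$.
\item[(2)] If $f$ is cohomologically hyperbolic, then each of the sequences
$(d_i(g))_i$ and $(\rho_j)_j$ attains its maximum only once.
\end{itemize}
\end{lemma}

Note that $r_j(t)$ does not depend on $F$, since the general fibres are homologous on a
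modification resolving $f^t$. We deduce the lemma from the following bound.

\begin{lemma}\label{uniform}
Let $f$ be a dominant meromorphic self-map of a compact K\"ahler $n$-fold, and put
$C=2^{k(n-k)}$. For every K\"ahler class $L$,
$$d_k(f)\le C\,\frac{(f^*L)^k\cdot L^{n-k}}{L^n}.$$
\end{lemma}

\begin{proof}
We first show that nef classes $\alpha,\beta,\gamma$ on a compact K\"ahler $n$-fold satisfy
\begin{equation}\label{rKT}
(\beta^n)(\alpha^k\cdot\gamma^{n-k})\le C\,(\alpha^k\cdot\beta^{n-k})(\beta^k\cdot\gamma^{n-k}).
\end{equation}
By continuity we may take them K\"ahler. Put
$N_{i,j}=\alpha^i\cdot\gamma^j\cdot\beta^{n-i-j}>0$. For $0\le i<k$ and $0\le j<n-k$,
apply \eqref{KT} to
$$u=\frac{\alpha}{N_{i+1,j}}+\frac{\gamma}{N_{i,j+1}},\qquad v=\beta,\qquad
\Theta=\alpha^i\cdot\gamma^j\cdot\beta^{n-2-i-j}.$$
Here $u\cdot v\cdot\Theta=2$. Keeping only the cross term of $u^2\cdot\Theta$ gives
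$$\frac{N_{i+1,j+1}\,N_{i,j}}{N_{i+1,j}\,N_{i,j+1}}\le2.$$
The product of these $k(n-k)$ inequalities telescopes to
$N_{k,n-k}N_{0,0}\le C N_{k,0}N_{0,n-k}$, which is \eqref{rKT}.

Now put $\delta(t)=L_t^k\cdot L^{n-k}/L^n$ and take $(\alpha,\beta,\gamma)=(L_{t+1},L_1,L)$.
Then $\beta^n=(\deg f)L^n$ and $\alpha^k\cdot\beta^{n-k}=(\deg f)\,L_t^k\cdot L^{n-k}$.
So \eqref{rKT} reads $\delta(t+1)\le C\delta(1)\delta(t)$. Hence
$\delta(t)\le(C\delta(1))^t$, and $d_k(f)\le C\delta(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
Put $\xi=\pi^*\eta$. On a dense Zariski open set, both $\xi$ and
$\xi_t=\pi^*(g^t)^*\eta$ are pulled back from $Y$. So a product of more than $m$ of
them vanishes, and Fubini's theorem gives
\begin{equation}\label{fubini}
\xi_t^i\cdot\xi^{m-i}\cdot\omega_t^j\cdot\omega^{n-m-j}=b_i(t)\,r_j(t).
\end{equation}
Choose $c$ with $\xi\le c\,\omega$. Then $\xi_t\le c\,\omega_t$, so \eqref{fubini} is at most
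$c^m\,\omega_t^{i+j}\cdot\omega^{n-i-j}$. This proves $d_{i+j}(f)\ge d_i(g)\rho_j$.

For the opposite inequality, fix $t$ and apply Lemma \ref{uniform} to $f^t$ and the
K\"ahler class $L=\omega+s\xi$, where $s>0$:
$$d_k(f)^t\le C\,\frac{(\omega_t+s\xi_t)^k\cdot(\omega+s\xi)^{n-k}}{(\omega+s\xi)^n}.$$
The numerator and denominator are polynomials of degree at most $m$ in $s$, and
\eqref{fubini} computes their coefficients of $s^m$. Letting $s\to\infty$, we obtain
$$d_k(f)^t\le\frac{C}{\binom nm\,\xi^m\cdot\omega^{n-m}}
\sum_{i+j=k}\binom ki\binom{n-k}{m-i}\,b_i(t)\,r_j(t).$$
The coefficients do not depend on $t$. Taking $t$-th roots and letting $t\to\infty$
proves (1).

By (1), if $i$ maximizes $d_i(g)$ and $j$ maximizes $\rho_j$, then $k=i+j$ maximizes
$d_k(f)$. This gives (2), and completes the proof of Theorem \ref{ThA} as well.
\end{proof}

\begin{setup}\label{facts}{\bf Facts about threefolds.}
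\end{setup}
Let $V$ be a smooth projective threefold.
\begin{itemize}
\item[(a)] If $\kappa(V)=-\infty$, then $V$ is uniruled. If $\kappa(V)=0$, then $V$ has a
minimal model, and every minimal model $X$ has $K_X\sim_\Q0$
(the minimal model and abundance theorems; see \cite{KM}, \cite{Mi}, \cite{Ka92}).
\item[(b)] If $V$ is uniruled, there is a dominant map $V\ratmap Z$ to a smooth projective
non-uniruled variety of dimension at most $2$ which, between dense open sets, is a smooth
proper morphism with rationally connected fibres. Every dominant rational self-map of
$V$ descends to $Z$. Rationally connected projective manifolds are simply connected,
are stable under smooth deformation, and are rational in dimension at most two
(\cite{Cp}, \cite{GHS}, \cite[Chapter IV]{Ko96}).
\item[(c)] Terminal threefold singularities are isolated and rational \cite{KM}, and
resolving them does not change the fundamental group \cite[Theorem 7.8]{Ko93}.
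\item[(d)] A projective variety $X$ with canonical singularities and $K_X\sim_\Q0$ has a
finite \'etale cover $F\times A$, where $A$ is an abelian variety of dimension $q(X)$
\cite[Theorem 8.3]{Ka85}.
\item[(e)] If $K_V\equiv0$ and $\pi_1(V)$ is infinite, then some finite \'etale cover of $V$
is an abelian threefold or the product of an elliptic curve and a $K3$ surface \cite{Be}.
\item[(f)] If $\kappa(V)=0$, then $\pi_1(V)$ has an abelian subgroup of finite index
(\cite[Corollary 1.4]{NS}; see also \cite{CC}).
\end{itemize}

\begin{setup}{\bf Proof of Theorem \ref{ThB}.}
\end{setup}
Theorem \ref{ThA} leaves the cases $\kappa(V)=0$ and $\kappa(V)=-\infty$. They are treated in
Lemmas \ref{zero} and \ref{negative}, both of which use the next lemma.

\begin{lemma}\label{curve}
Let $f$ be a cohomologically hyperbolic \'etale endomorphism of a smooth projective
threefold $W$. Let $\pi\colon W\to B$ be a morphism onto a smooth curve of positive genus,
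with connected and simply connected general fibre. Then:
\begin{itemize}
\item[(1)] $B$ is elliptic and $\pi$ is smooth. For a suitable origin $o\in B$, the map $f$
descends to an isogeny $g$ of degree $D=\deg f\ge2$, and it maps each fibre isomorphically
onto a fibre.
\item[(2)] The automorphism $h$ induced on the fibre over $o$ has $\theta:=d_1(h)>1$, and
$$d_1(f)=\max\{\theta,D\},\qquad d_2(f)=\theta D,\qquad d_3(f)=D.$$
In particular, $d_2(f)>d_1(f)\ge\deg f\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
The universal cover of $B$ is $\C$ or a disc, so $\pi\circ f$ is constant on the simply
connected fibres. Hence $f$ descends to an endomorphism $g$ of $B$. By
Lemma \ref{product}(2), $D:=\deg g=d_1(g)$ differs from $d_0(g)=1$. By Hurwitz's formula,
$B$ is elliptic and $g$ is \'etale. As $g-\id$ is nonconstant, $g$ has a fixed point $o$.

All fibres $W_b$ are connected. The scheme $f^{-1}(W_b)$ is the disjoint union of the $D$
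fibres over $g^{-1}(b)$, and each of these is a finite \'etale cover of $W_b$. So the finite
set $\Delta$ of points with singular fibre satisfies $g^{-1}(\Delta)=\Delta$. Thus
$D|\Delta|=|\Delta|$, and $\Delta$ is empty. Now all fibres are diffeomorphic, hence simply
connected. The above covers are therefore isomorphisms, and $\deg f=D$.

Since $\pi$ is smooth and $f$ is holomorphic, $r_j(t)$ can be computed on $W_o$. This gives
$(\rho_0,\rho_1,\rho_2)=(1,\theta,1)$, and (2) follows from the two parts of
Lemma \ref{product}.
\end{proof}

\begin{lemma}\label{zero}
If $\kappa(V)=0$, then $(1)$, $(2)$ or $(5)$ of Theorem $\ref{ThB}$ holds.
\end{lemma}

We need an observation on products.

\begin{claim}\label{split}
Let $E,E'$ be elliptic curves and $S,S'$ projective $K3$ surfaces. Suppose that a rational map
$\varphi\colon E\times S\ratmap E'\times S'$ sends the general fibre over $E$ birationally onto
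a fibre over $E'$. Then $\varphi=g\times h$, with $g$ a morphism and $h$ an isomorphism.
\end{claim}

\begin{proof}
Write $\varphi(e,x)=(g(e),h_e(x))$ for general $e$. The map $g$ of smooth projective curves is a
morphism. Each $h_e$ is an isomorphism because $K3$ surfaces are minimal. Since $\Aut(S)$ is
countable, a single $h$ equals $h_e$ for infinitely many $e$. So $\varphi$ and $g\times h$ agree
on a Zariski dense set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{zero}]
Let $X$ be a minimal model of $V$. By (c) we may identify $G:=\pi_1(V)$ with $\pi_1(X)$.
A subgroup of finite index in $G$ defines \'etale covers of $V$ and $X$. These are birational
to each other, and their irregularity is half the first Betti number of the subgroup.

Suppose that $G$ is finite. Then $q^{\max}(V)=q^{\max}(X)=0$, so $X$ is weak Calabi--Yau.
The map $f_*\colon G\to G$ is injective with image of index $\deg f$, so $\deg f=1$.
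This is case (2).

Suppose from now on that $G$ is infinite. By (f) and (d), $X$ has a finite \'etale cover
$F\times A$ with $\dim A>0$. Its singularities are isolated, so it is smooth, and hence so
is $X$. By (e), $X$ has an \'etale cover, of degree $N$ say, which is an abelian threefold or
the product of an elliptic curve and a $K3$ surface. Every further connected finite \'etale
cover is of the same kind.

Let $H$ be the intersection of all subgroups of index at most $N$ in $G$. It is normal, and of
finite index because $G$ is finitely generated. Every endomorphism of $G$ maps $H$ into $H$,
since taking preimages does not increase the index. Let $W\to V$ and $\tau\colon Y\to X$ be the
Galois covers defined by $H$. Then $f$ lifts to an \'etale endomorphism $f_W$ of $W$, and we get
rational self-maps $f_X$ and $f_Y$ with $\tau\circ f_Y=f_X\circ\tau$. All these maps have the same
dynamical degrees, by Lemma \ref{product} with $m=n$ and birational invariance.
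If $f_Y$ is an \'etale morphism, then so is $f_X$, because $\tau\circ f_Y$ is invariant under $G/H$.

Assume that $Y$ is abelian, so that $H\cong\Z^6$ and $q^{\max}(V)=3$. A rational map from a smooth
variety to an abelian variety is a morphism. So $f_Y$ is a surjective, hence \'etale, morphism.
Likewise $W\ratmap Y$ is a morphism, and its quotient by $G/H$ is a birational morphism $V\to X$.
This is case (1).

Assume that $Y=E\times S$, so that $H\cong\Z^2$ and $q^{\max}(V)=1$. The composite
$W\ratmap Y\to E$ is a morphism. Its general fibre is birational to $S$, hence simply connected.
Lemma \ref{curve}(1) for $f_W$ and Claim \ref{split} show that $f_Y=g\times h$, where
$h\in\Aut(S)$ and $g$ is an isogeny of degree $\deg f$. Thus $f_Y$ and $f_X$ are \'etale morphisms.
Lemma \ref{curve}(2) for $f_Y$ gives $d_1(h)>1$ and the inequalities between the degrees.

To obtain case (5), it remains to compare $X$ with another minimal model $X'$. The argument above
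applies to $X'$ too. After enlarging $N$, the cover $Y'\to X'$ defined by $H$ is therefore also a
product $E'\times S'$; it is not abelian since $H\cong\Z^2$. The birational map $X\ratmap X'$
lifts to a $G/H$-equivariant birational map $Y\ratmap Y'$, which respects the Albanese fibrations.
By Claim \ref{split} this lift is an isomorphism. Hence so is $X\ratmap X'$.
\end{proof}

\begin{lemma}\label{negative}
If $\kappa(V)=-\infty$, then $(3)$ or $(4)$ of Theorem $\ref{ThB}$ holds.
\end{lemma}

\begin{proof}
By (a), there is a map $\pi\colon V\ratmap Z$ as in (b). If $Z$ is a point, then $V$ is
rationally connected. So $V$ is simply connected and $\deg f=1$, which is case (3).

Suppose that $Z$ is a surface. Resolve $\pi$ without changing its general fibre
$F\cong\P^1$, and let $\omega$ be a K\"ahler form on the resolution. For each $t$, the map $f^t$
sends a general fibre $F$ to a general fibre $F'$. The map $F\to F'$ is unramified because $f^t$
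is \'etale on $V$, so it is an isomorphism. Therefore
$$r_1(t)=\int_F\omega_t=\int_{F'}\omega=\int_F\omega=r_0(t).$$
Thus $\rho_0=\rho_1$, contrary to Lemma \ref{product}(2).

Suppose finally that $Z$ is a curve. It has positive genus, so $\pi$ is a morphism and
Lemma \ref{curve} applies. Hence $Z$ is elliptic, $\pi$ is smooth, and the inequalities between
the degrees hold. By (b), all fibres are rational surfaces. The homotopy sequence gives
$\pi_1(V)=\pi_1(Z)=\Z^2$, so $\pi$ is the Albanese map and $q^{\max}(V)=q(V)=1$.

The Picard number is bounded by the usual argument for a result going back to Nagata
(cf. \cite{Mc}). Let $h$ be the automorphism of $F=\pi^{-1}(o)$ in Lemma \ref{curve}.
The spectral radius of $h^*$ on $H^{1,1}(F,\R)$ is $\theta>1$. By the Perron--Frobenius theorem
for cones \cite{Bi}, $h^*v=\theta v$ for some nef class $v\ne0$. As $h^*$ preserves the
intersection form and $K_F$, we get $v^2=v\cdot K_F=0$. If $K_F^2\ge0$, the Hodge index theorem
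makes the nonzero class $K_F$ a multiple of $v$, contradicting $h^*K_F=K_F$. So
$b_2(F)=10-K_F^2\ge11$. Every fibre has Picard number $b_2(F)$, and we are in case (4).
This finishes the proof of the lemma and of Theorem \ref{ThB}.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{top}.}
\end{setup}
The group $\pi_1(V)$ is finite in cases (2) and (3) of Theorem \ref{ThB}. The proofs above
exhibit a subgroup of finite index isomorphic to $\Z^6$ in case (1), and to $\Z^2$ in cases
(4) and (5). \qed

\section{Examples}

The first example is taken from \cite[\S3]{Zh}. The second explains the order of the two limits
in the proof of Lemma \ref{product}.

\begin{example}
Let $h$ be an automorphism of a projective $K3$ or rational surface $S$ with
$\theta=d_1(h)>1$; see \cite{Ct} and \cite{Mc}. Let $g$ be an isogeny of degree $D\ge2$ of an
elliptic curve $E$. By Lemma \ref{product}(1), the dynamical degrees of $g\times h$ on $E\times S$
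are $1$, $\max\{\theta,D\}$, $\theta D$, $D$. So $g\times h$ is cohomologically hyperbolic,
and it realizes case (5) or case (4) of Theorem \ref{ThB}, respectively.
\end{example}

\begin{example}
Let $X=E\times E$ and $f(x,y)=(x,x+y)$, and let $\pi$ be the first projection.
Take $\eta=\sqrt{-1}\,dx\wedge d\bar x$ and
$\omega=\sqrt{-1}\,(dx\wedge d\bar x+dy\wedge d\bar y)$. All the numbers $b_i(t)$ and $r_j(t)$ are
independent of $t$, whereas for $L=\omega+s\pi^*\eta$ we have
$$\frac{L_t\cdot L}{L^2}=1+\frac{t^2}{2(1+s)}.$$
So for a fixed K\"ahler class, the degree of $f^t$ is not bounded by a constant times
$\max b_i(t)r_j(t)$. The extra term disappears when $s\to\infty$ with $t$ fixed. We may take this
limit first because the constant in Lemma \ref{uniform} does not depend on $L$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AX}
M. Abboud and J. Xie,
Dynamical degrees of twisted rational maps, arXiv:2608.09275.

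\bibitem{Be}
A. Beauville,
Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle,
J. Differential Geom. {\bf 18} (1983), 755--782.

\bibitem{Bi}
G. Birkhoff,
Linear transformations with invariant cones,
Amer. Math. Monthly {\bf 74} (1967), 274--276.

\bibitem{BFJ}
S. Boucksom, C. Favre and M. Jonsson,
Degree growth of meromorphic surface maps,
Duke Math. J. {\bf 141} (2008), 519--538.

\bibitem{Cp}
F. Campana,
Connexit\'e rationnelle des vari\'et\'es de Fano,
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 25} (1992), 539--545.

\bibitem{CC}
F. Campana and B. Claudon,
Abelianity conjecture for special compact K\"ahler 3-folds,
Proc. Edinb. Math. Soc. {\bf 57} (2014), 55--78.

\bibitem{Ct}
S. Cantat,
Dynamique des automorphismes des surfaces $K3$,
Acta Math. {\bf 187} (2001), 1--57.

\bibitem{Da}
N.-B. Dang,
Degrees of iterates of rational maps on normal projective varieties,
Proc. London Math. Soc. {\bf 121} (2020), 1268--1310.

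\bibitem{DN}
T.-C. Dinh and V.-A. Nguy\^en,
Comparison of dynamical degrees for semi-conjugate meromorphic maps,
Comment. Math. Helv. {\bf 86} (2011), 817--840.

\bibitem{DNT}
T.-C. Dinh, V.-A. Nguy\^en and T. T. Truong,
On the dynamical degrees of meromorphic maps preserving a fibration,
Commun. Contemp. Math. {\bf 14} (2012), 1250042.

\bibitem{DS}
T.-C. Dinh and N. Sibony,
Regularization of currents and entropy,
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 37} (2004), 959--971.

\bibitem{GHS}
T. Graber, J. Harris and J. Starr,
Families of rationally connected varieties,
J. Amer. Math. Soc. {\bf 16} (2003), 57--67.

\bibitem{Gr}
M. Gromov,
Convex sets and K\"ahler manifolds, in:
Advances in differential geometry and topology, World Scientific, 1990, 1--38.

\bibitem{Gu}
V. Guedj,
Propri\'et\'es ergodiques des applications rationnelles, arXiv:math/0611302.

\bibitem{HX}
J. Hu and J. Xiao,
Intersection theoretic inequalities via Lorentzian polynomials, arXiv:2304.04191.

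\bibitem{JL}
C. Jiang and Z. Li,
Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies, arXiv:2112.02847.

\bibitem{Ka85}
Y. Kawamata,
Minimal models and the Kodaira dimension of algebraic fiber spaces,
J. Reine Angew. Math. {\bf 363} (1985), 1--46.

\bibitem{Ka92}
Y. Kawamata,
Abundance theorem for minimal threefolds,
Invent. Math. {\bf 108} (1992), 229--246.

\bibitem{Ko93}
J. Koll\'ar,
Shafarevich maps and plurigenera of algebraic varieties,
Invent. Math. {\bf 113} (1993), 177--215.

\bibitem{Ko96}
J. Koll\'ar,
Rational curves on algebraic varieties, Springer, 1996.

\bibitem{KM}
J. Koll\'ar and S. Mori,
Birational geometry of algebraic varieties, Cambridge University Press, 1998.

\bibitem{LX}
B. Lehmann and J. Xiao,
Correspondences between convex geometry and complex geometry, arXiv:1607.06161.

\bibitem{Mc}
C. T. McMullen,
Dynamics on blowups of the projective plane,
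Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 105} (2007), 49--89.

\bibitem{Mi}
Y. Miyaoka,
On the Kodaira dimension of minimal threefolds,
Math. Ann. {\bf 281} (1988), 325--332.

\bibitem{NZ}
N. Nakayama and D.-Q. Zhang,
Building blocks of \'etale endomorphisms of complex projective manifolds,
Proc. London Math. Soc. {\bf 99} (2009), 725--756.

\bibitem{NS}
Y. Namikawa and J. H. M. Steenbrink,
Global smoothing of Calabi--Yau threefolds,
Invent. Math. {\bf 122} (1995), 403--419.

\bibitem{Tr}
T. T. Truong,
Relative dynamical degrees of correspondences over a field of arbitrary characteristic,
J. Reine Angew. Math. {\bf 758} (2020), 139--182.

\bibitem{Zh}
D.-Q. Zhang,
Cohomologically hyperbolic endomorphisms of complex manifolds, arXiv:0805.4140.

\bibitem{Zh2}
D.-Q. Zhang,
Dynamics of automorphisms on projective complex manifolds,
J. Differential Geom. {\bf 82} (2009), 691--722.

\bibitem{Zho}
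Y. Zhou,
Arithmetic degrees of dynamical systems over fields of positive characteristic,
arXiv:2611.39034.

\end{thebibliography}
\end{document}
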